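\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Bounding the Covariance Rank in Distributed Large-scale MIMO Systems: An Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\boldmath
This paper revisits the rank of the channel covariance matrix of a distributed antenna array when the user is surrounded by a ring of scatterers of radius $r$. Yin, Gesbert and Cottatellucci stated that the number of significant eigenvalues is at most $4\pi r/\lambda+o(r)$, where $\lambda$ is the wavelength. We prove this bound by differentiating a distance twice and integrating by parts once. The proof needs no special functions, no spectral concentration theorem and no planar wavefront approximation. It applies to any number of antennas in any positions, and the remainder is explicit. We also examine how the threshold that defines the rank may depend on the number of antennas.
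\end{abstract}

\begin{IEEEkeywords}
massive MIMO, distributed antennas, covariance matrix, one-ring model, degrees of freedom.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{L}{arge} antenna arrays can separate users that share a pilot sequence when the channel of each user stays close to a subspace of small dimension. For uniform linear arrays this was observed in \cite{yin2013,adhikary2013}, where the dimension is set by the angular spread of the multipath. Yin, Gesbert and Cottatellucci \cite{yin2014} extended the observation to antennas dispersed over a whole cell. Their main result \cite[Theorem~1]{yin2014} is that, in the one-ring model with equal path losses, the channel covariance satisfies
\begin{equation}\label{Eq:Target}
\rank(\mathbf{R})\le \frac{4\pi r}{\lambda}+o(r),
\end{equation}
the rank being understood as the number of eigenvalues above a threshold. Their argument assumes planar wavefronts, treats a straight segment of scatterers through the dimension lemma of \cite{yin2013}, and then adds the contributions of segments making up the ring. The error terms are not followed through this last step.

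Two other routes lead to counts of this kind. The first, natural for planar wavefronts, is the Jacobi--Anger expansion combined with estimates of Bessel functions \cite{kennedy2007,poon2005}. The elementary estimate used in \cite{kennedy2007} gives a leading term $2e\pi r/\lambda$, and the constant $4\pi$ calls for a finer one, such as Kapteyn's inequality \cite[\S8.7]{watson}. The second route is the spatial bandwidth theory of Bucci and Franceschetti \cite{bucci1987,bucci1989}, which is the closest earlier work. It shows, by asymptotic evaluation of oscillatory integrals, that a field observed outside a source region of radius $r$ has effective angular bandwidth $2\pi r/\lambda$. See \cite{franceschetti} for its connection with Landau's eigenvalue theorem. In the network of \cite{yin2014}, however, antennas can fall inside the ring or arbitrarily near it.

This paper gives a proof of (\ref{Eq:Target}) that covers all antenna positions at once and uses only calculus, Parseval's identity and Weyl's eigenvalue inequality. Truncating a Fourier series at the order $2\pi r/\lambda$ is the idea common to the works just cited, and integration by parts against a non-stationary phase is a textbook device \cite[Ch.~VIII]{stein}. Our contribution is to notice that a single such integration is enough. The second derivative of the antenna-to-scatterer distance can be arbitrarily large, but it is never below $-r$ and it has mean zero. Its $L^1$ norm is therefore at most $4\pi r$, wherever the antenna is.

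The result is stated in Section~\ref{Sec:Rank}, and its complete proof is Appendix~\ref{proof:Rank}. Section~\ref{Sec:Threshold}, on which that proof does not depend, discusses the threshold. In particular, it shows that (\ref{Eq:Target}) is false for the algebraic rank, and also for a fixed threshold if the number of antennas is unrestricted.

Throughout, vectors and matrices are in boldface and $j^2=-1$. We write $(\cdot)^T$ and $(\cdot)^H$ for the transpose and its conjugate, $\|\cdot\|$ for the Euclidean norm, and $\mathbb{E}\{\cdot\}$ for expectation. The eigenvalues of a positive semidefinite matrix $\mathbf{X}$ are $\mu_1(\mathbf{X})\ge\mu_2(\mathbf{X})\ge\cdots$, continued by zeros, and $\rank_\tau(\mathbf{X})$ is the number of them that exceed $\tau$. Asymptotic statements in $r$ refer to $r/\lambda\to\infty$.

\section{Covariance Rank of Distributed Arrays}\label{Sec:Rank}

\subsection{Channel Model}

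We use the model of \cite[Sec.~III]{yin2014}, in which all path losses are set to one. The user is at the origin, and the ring is $\mathbf{y}(\theta)\triangleq r[\cos\theta,\sin\theta]^T$. The $M$ antennas are at $\mathbf{x}_1,\dots,\mathbf{x}_M$. In \cite{yin2014} these points are drawn uniformly from a disk of radius $L$; here they are arbitrary. The array response $\mathbf{a}(\theta)\in\mathbb{C}^M$ to a scatterer at angle $\theta$ has entries
\begin{equation}\label{Eq:Response}
a_m(\theta)\triangleq e^{-j2\pi d_m(\theta)/\lambda},\quad
d_m(\theta)\triangleq\|\mathbf{y}(\theta)-\mathbf{x}_m\|.
\end{equation}
With $P$ scatterers, the channel is
\begin{equation*}
\mathbf{h}=\frac{1}{\sqrt P}\sum_{p=1}^P e^{j\varphi_p}e^{-j2\pi r/\lambda}\,\mathbf{a}(\theta_p),
\end{equation*}
where the angles $\theta_p$ and phases $\varphi_p$ are independent and uniform on $[0,2\pi]$. The random phases cancel the cross terms, so that
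\begin{equation}\label{Eq:Cov}
\mathbf{R}\triangleq\mathbb{E}\{\mathbf{h}\mathbf{h}^H\}
=\frac1{2\pi}\int_0^{2\pi}\mathbf{a}(\theta)\mathbf{a}(\theta)^H d\theta
\end{equation}
and $\tr\mathbf{R}=M$. Moving the user inside the ring changes only the common phase of each path and leaves $\mathbf{R}$ unchanged. We abbreviate
\begin{equation*}
\kappa\triangleq 2\pi r/\lambda .
\end{equation*}

\subsection{A Rank Bound for Arbitrary Antenna Positions}

\begin{theorem}\label{theoremRank}
For any $M$, any antenna positions and any integer $N>\kappa$,
\begin{equation}\label{Eq:Tail}
\sum_{i>2N+1}\mu_i(\mathbf{R})\le\frac{8M\kappa^2}{3(N-\kappa)^3}.
\end{equation}
For any threshold $\tau>0$,
\begin{equation}\label{Eq:Rank}
\rank_\tau(\mathbf{R})\le\frac{4\pi r}{\lambda}+4\sqrt{\kappa}\left(\frac{M}{\tau}\right)^{1/4}+3 .
\end{equation}
In particular, $\rank_\tau(\mathbf{R})\le 4\pi r/\lambda+o(r)$ in each of the following cases, where $\epsilon>0$ is fixed:
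\begin{itemize}
\item[(i)] $\tau$ is fixed and $M=o(r^2)$;
\item[(ii)] $\tau=\epsilon\tr\mathbf{R}$ and $M$ is arbitrary, with remainder $O(r^{1/2})$;
\item[(iii)] $\tau=\epsilon\mu_1(\mathbf{R})$ and $M$ is arbitrary, with remainder $O(r^{3/4})$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{proof:Rank}.
\end{IEEEproof}

Case (i) uses the definition of rank in \cite{yin2014}, and allows far more antennas than the $4\pi r/\lambda$ needed for the bound to be of interest. Cases (ii) and (iii) use the two customary relative thresholds. They are uniform in $M$, so they include the dense network limit $M\to\infty$. The same is true of the energy criterion of \cite{kennedy2007}: by (\ref{Eq:Tail}), the largest $4\pi r/\lambda+O(r^{2/3})$ eigenvalues carry all but a fraction $\epsilon$ of the channel power. Since the theorem holds for every placement, it holds for every realization of a random one.

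The proof applies without change to antennas raised above the plane of the ring. It also applies under the planar wavefront approximation, where $d_m(\theta)$ is a constant minus $r\cos(\theta-\alpha_m)$, with $\alpha_m$ the direction of the antenna. In that case the two inequalities (\ref{Eq:Geometry}), on which everything rests, are immediate.

\section{Dependence on the Threshold}\label{Sec:Threshold}

\subsection{Unrestricted Number of Antennas}

The statement in \cite{yin2014} leaves open how $M$ and $\tau$ are related to $r$. Some relation is unavoidable.

\begin{proposition}\label{propFull}
Fix $r$ and $\lambda$, and let the antennas be independent and uniformly distributed in a fixed disk. Almost surely, $\mathbf{R}$ is nonsingular for every $M$, and $\rank_\tau(\mathbf{R})\to\infty$ as $M\to\infty$ for every fixed $\tau>0$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{proof:Full}.
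\end{IEEEproof}

Thus one must either restrict the growth of $M$, as in case (i) of Theorem~\ref{theoremRank}, or scale the threshold, as in cases (ii) and (iii).

\subsection{Antennas Away from the Ring}

When few antennas are close to the ring, the restriction in case (i) can be relaxed considerably. It suffices to replace the integration by parts with a shift of $\theta$ into the complex plane. This is the classical device behind Kapteyn's inequality, and it is close in spirit to \cite{bucci1987}.

\begin{proposition}\label{propAway}
Let $t>0$ and $0<\tau\le M$. Let the antennas lie in the plane of the ring, and let $M_t$ of them satisfy $e^{-t}r\le\|\mathbf{x}_m\|\le e^{t}r$. Then
\begin{equation}\label{Eq:Away}
\rank_\tau(\mathbf{R})\le\frac{4\pi r}{\lambda}\,\frac{\sinh t}{t}+\frac1t\ln\frac{2M}{\tau}+1+M_t .
\end{equation}
Under the planar wavefront approximation, (\ref{Eq:Away}) holds without the term $M_t$.
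\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{proof:Away}.
\end{IEEEproof}

Suppose that the wavefronts are planar, as in the proof in \cite{yin2014}, or merely that $\|\mathbf{x}_m\|\ge3r$ for all $m$. If $\Lambda\triangleq\ln(2M/\tau)\le\kappa$, take $t=(\Lambda/\kappa)^{1/3}\le1$. Then $M_t=0$ and $\sinh t\le t+t^3/5$, which gives
\begin{equation*}
\rank_\tau(\mathbf{R})\le\frac{4\pi r}{\lambda}+2\kappa^{1/3}\Lambda^{2/3}+1 .
\end{equation*}
In this setting (\ref{Eq:Target}) therefore holds with a fixed threshold whenever $\ln M=o(r)$. The remainder has the form of the excess bandwidth formula used in fast multipole methods \cite{chew}.

Proposition~\ref{propAway} is also the better estimate at moderate $r$ and very small $\tau$, where (\ref{Eq:Rank}) can exceed $M$. For instance, take $M=2000$, $\lambda=0.15$\,m and $L=500$\,m as in \cite{yin2014}, with $r=10$\,m and $\tau=10^{-5}$. Then $4\pi r/\lambda\approx838$, and $t=0.4$ gives $\rank_\tau(\mathbf{R})\le910+M_t$, where $\mathbb{E}\{M_t\}<1.5$.

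\section{Conclusions}

The bound $4\pi r/\lambda+o(r)$ on the number of significant covariance eigenvalues follows from two facts about the distance between a fixed point and a point moving on the ring: its first derivative is at most $r$ in modulus, and its second derivative is at least $-r$. Both hold for every antenna position, so the near and far fields need no separate treatment.

\appendix

\subsection{Proof of Theorem \ref{theoremRank}}\label{proof:Rank}

We first bound the Fourier coefficients of one entry of $\mathbf{a}(\theta)$,
\begin{equation*}
c_{n,m}\triangleq\frac1{2\pi}\int_0^{2\pi}a_m(\theta)e^{-jn\theta}d\theta .
\end{equation*}
Assume that $\mathbf{x}_m$ is not on the ring, write $d=d_m$, and let $\mathbf{u}\triangleq(\mathbf{y}-\mathbf{x}_m)/d$, a unit vector. Since $\|\mathbf{y}'\|=\|\mathbf{y}''\|=r$,
\begin{equation}\label{Eq:Geometry}
|d'|=|\mathbf{u}^T\mathbf{y}'|\le r,\quad
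d''=\frac{r^2-(d')^2}{d}+\mathbf{u}^T\mathbf{y}''\ge-r .
\end{equation}
For $|n|>\kappa$, the phase $\psi(\theta)\triangleq2\pi d(\theta)/\lambda+n\theta$ thus satisfies $|\psi'|\ge|n|-\kappa$ and $\psi''\ge-\kappa$. The latter implies $|\psi''|\le\psi''+2\kappa$. Now $e^{-j\psi}$ and $\psi'$ are $2\pi$-periodic, so $\psi''$ has mean zero, and integrating $e^{-j\psi}=(j/\psi')(e^{-j\psi})'$ by parts leaves no boundary term:
\begin{equation}\label{Eq:Coeff}
|c_{n,m}|=\left|\frac1{2\pi}\int_0^{2\pi}\frac{\psi''}{(\psi')^2}e^{-j\psi}d\theta\right|
\le\frac{2\kappa}{(|n|-\kappa)^2}.
\end{equation}
As $c_{n,m}$ is continuous in $\mathbf{x}_m$, this bound extends to antennas on the ring.

Next let $\mathbf{c}_n\triangleq[c_{n,1},\dots,c_{n,M}]^T$. By Parseval's identity, (\ref{Eq:Cov}) becomes
\begin{equation}\label{Eq:Split}
\mathbf{R}=\sum_{|n|\le N}\mathbf{c}_n\mathbf{c}_n^H+\sum_{|n|>N}\mathbf{c}_n\mathbf{c}_n^H
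\triangleq\mathbf{R}_0+\mathbf{R}_1 .
\end{equation}
Both parts are positive semidefinite, and $\mathbf{R}_0$ has at most $2N+1$ nonzero eigenvalues. Weyl's inequality \cite[Sec.~4.3]{horn}, namely $\mu_{k+i}(\mathbf{R})\le\mu_{k+1}(\mathbf{R}_0)+\mu_i(\mathbf{R}_1)$, gives for $k=2N+1$
\begin{equation}\label{Eq:Weyl}
\sum_{i>2N+1}\mu_i(\mathbf{R})\le\tr\mathbf{R}_1=\sum_{m=1}^M\sum_{|n|>N}|c_{n,m}|^2 .
\end{equation}
By (\ref{Eq:Coeff}), the right side is at most $8M\kappa^2\int_N^\infty(x-\kappa)^{-4}dx$. This is (\ref{Eq:Tail}).

Each eigenvalue above $\tau$, other than the first $2N+1$, contributes more than $\tau$ to the sum in (\ref{Eq:Tail}). Taking $N=\lceil\kappa+s\rceil$ with $s\triangleq(4M\kappa^2/\tau)^{1/4}$, we obtain
\begin{equation*}
\rank_\tau(\mathbf{R})\le2N+1+\frac{8M\kappa^2}{3\tau s^3}\le2\kappa+\frac83s+3 ,
\end{equation*}
and (\ref{Eq:Rank}) follows because $8\sqrt2/3<4$.

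Cases (i) and (ii) are read off from (\ref{Eq:Rank}). For (iii), let $\kappa\ge6$ and use (\ref{Eq:Tail}) with $N=\lceil2\kappa\rceil$. The first $2N+1\le5\kappa$ eigenvalues then sum to at least $M/2$. Hence $\mu_1(\mathbf{R})\ge M/(10\kappa)$, and $M/\tau\le10\kappa/\epsilon$ in (\ref{Eq:Rank}). \hfill\IEEEQED

\subsection{Proof of Proposition \ref{propFull}}\label{proof:Full}

By (\ref{Eq:Cov}), $\det\mathbf{R}>0$ exactly when the functions $a_1,\dots,a_M$ are linearly independent. Place the antennas at $M$ distinct points $\mathbf{y}(\alpha_m)$ of the ring. Then $d_m(\theta)=2r|\sin((\theta-\alpha_m)/2)|$, so $a_m$ has a corner at $\alpha_m$, where the other functions are smooth. Hence $\det\mathbf{R}>0$ for this configuration.

The determinant is continuous on $(\mathbb{R}^2)^M$, and real analytic where no antenna is on the ring. That open set has $2^M$ connected components, and the closure of each contains the configuration above. The determinant therefore vanishes identically on none of them, so its zero set has measure zero. This proves the first claim.

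The nonzero eigenvalues of $\mathbf{R}$ are those of the operator
\begin{equation*}
T_M\triangleq\sum_{m=1}^M\langle\,\cdot\,,a_m\rangle a_m
\end{equation*}
on $L^2([0,2\pi],d\theta/2\pi)$. The positive trace class operator $T\triangleq\mathbb{E}\{T_1\}$ has infinite rank. Otherwise every $a_m$ would almost surely lie in its finite-dimensional range, contrary to the first claim. Given $K$, choose $K$ orthonormal eigenvectors of $T$ with positive eigenvalues. By the strong law of large numbers, the compression of $T_M/M$ to their span converges almost surely to a positive definite matrix. The min-max principle then gives $\liminf_{M\to\infty}\mu_K(\mathbf{R})/M>0$. As $K$ is arbitrary, the second claim follows. \hfill\IEEEQED

\subsection{Proof of Proposition \ref{propAway}}\label{proof:Away}

Deleting $M_t$ rows and the corresponding columns lowers $\rank_\tau$ by at most $M_t$, by Cauchy interlacing \cite[Sec.~4.3]{horn}. We may therefore assume $M_t=0$.

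Let $\mathbf{x}_m$ have polar coordinates $(\rho,\alpha)$. Since $\rho\notin[e^{-t}r,e^tr]$, we have $\rho^2+r^2>2\rho r\cosh t$. Hence
\begin{equation*}
d_m(z)^2=\rho^2+r^2-2\rho r\cos(z-\alpha)
\end{equation*}
has positive real part on the strip $|\operatorname{Im}z|\le t$, and $d_m$ and $a_m$ extend to periodic analytic functions there. For $z=\theta\pm jt$, write $\mathbf{y}(z)-\mathbf{x}_m=\mathbf{p}+j\mathbf{q}$ with real vectors $\mathbf{p},\mathbf{q}$, so that $\|\mathbf{q}\|=r\sinh t$. From $d_m^2=(\mathbf{p}+j\mathbf{q})^T(\mathbf{p}+j\mathbf{q})$ we get
\begin{align*}
2(\operatorname{Im}d_m)^2&=|d_m^2|-\operatorname{Re}(d_m^2)\\
&\le(\|\mathbf{p}\|^2+\|\mathbf{q}\|^2)-(\|\mathbf{p}\|^2-\|\mathbf{q}\|^2)=2\|\mathbf{q}\|^2 .
\end{align*}
Thus $|a_m(\theta\pm jt)|\le e^{\kappa\sinh t}$. For planar wavefronts $a_m(z)$ is a unimodular multiple of $e^{j\kappa\cos(z-\alpha)}$, and the same bound holds directly for every antenna.

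By Cauchy's theorem, the Fourier coefficients of $a_m(\theta\pm jt)$ are $c_{n,m}e^{\mp nt}$. Applying Parseval's identity on both lines gives, for $\nu>0$,
\begin{equation*}
\sum_{|n|>\nu}|c_{n,m}|^2\le2e^{2\kappa\sinh t-2\nu t}.
\end{equation*}
The right side equals $\tau/M$ when $2\nu t=2\kappa\sinh t+\ln(2M/\tau)$. Inequality (\ref{Eq:Weyl}) holds for every integer $N\ge0$, and with $N=\lfloor\nu\rfloor$ it yields $\mu_{2N+2}(\mathbf{R})\le\tau$. Therefore $\rank_\tau(\mathbf{R})\le2\nu+1$, which is (\ref{Eq:Away}). \hfill\IEEEQED

\begin{thebibliography}{12}

\bibitem{yin2013}
H.~Yin, D.~Gesbert, M.~Filippou, and Y.~Liu, ``A coordinated approach to channel estimation in large-scale multiple-antenna systems,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~2, pp.~264--273, 2013.

\bibitem{adhikary2013}
A.~Adhikary, J.~Nam, J.-Y.~Ahn, and G.~Caire, ``Joint spatial division and multiplexing -- the large-scale array regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, pp.~6441--6463, 2013.

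\bibitem{yin2014}
H.~Yin, D.~Gesbert, and L.~Cottatellucci, ``Dealing with interference in distributed large-scale MIMO systems: A statistical approach,'' arXiv:1310.6674, 2013.

\bibitem{kennedy2007}
R.~A. Kennedy, P.~Sadeghi, T.~D. Abhayapala, and H.~M. Jones, ``Intrinsic limits of dimensionality and richness in random multipath fields,'' \emph{IEEE Trans. Signal Process.}, vol.~55, no.~6, pp.~2542--2556, 2007.

\bibitem{poon2005}
A.~S.~Y. Poon, R.~W. Brodersen, and D.~N.~C. Tse, ``Degrees of freedom in multiple-antenna channels: A signal space approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~2, pp.~523--536, 2005.

\bibitem{watson}
G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd~ed. Cambridge University Press, 1944.

\bibitem{bucci1987}
O.~M. Bucci and G.~Franceschetti, ``On the spatial bandwidth of scattered fields,'' \emph{IEEE Trans. Antennas Propag.}, vol.~35, pp.~1445--1455, 1987.

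\bibitem{bucci1989}
O.~M. Bucci and G.~Franceschetti, ``On the degrees of freedom of scattered fields,'' \emph{IEEE Trans. Antennas Propag.}, vol.~37, pp.~918--926, 1989.

\bibitem{franceschetti}
M.~Franceschetti, ``On Landau's eigenvalue theorem and information cut-sets,'' arXiv:1405.1761, 2014.

\bibitem{stein}
E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\bibitem{chew}
W.~C. Chew, J.-M. Jin, E.~Michielssen, and J.~Song, Eds., \emph{Fast and Efficient Algorithms in Computational Electromagnetics}. Artech House, 2001.

\bibitem{horn}
R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, 2nd~ed. Cambridge University Press, 2013.

\end{thebibliography}

\end{document}
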